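\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}

\title[Asymptotic enumeration of plane real curves]
{Connected auxiliary curves and asymptotic enumeration of plane real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_d$ be the number of isotopy types of nonsingular real plane projective curves of degree $d$. We prove that $1.3^{d^2/2}<I_d<2.887^{d^2/2}$ for large $d$. The bases obtained by Kharlamov and Orevkov are $1.071\dots$ and $2.919\dots$. The upper bound comes from a new restriction on the arrangement of ovals, valid in every degree. The lower bound comes from a patchwork in which two trees of ovals are grown simultaneously.
\end{abstract}

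\maketitle

\subsection*{Introduction}
A nonsingular curve in the real projective plane is described, up to isotopy, by the parity of its degree and by a \emph{rooted tree}. The vertices are the regions into which the curve divides the plane, the edges are the ovals, and the root is the region outside all the ovals. Our trees are finite and unlabelled. The \emph{height} of a vertex is the greatest length of a path going from it away from the root, and a \emph{leaf} is a vertex of height $0$.

Denote by $I_d$ the number of trees arising from algebraic curves of degree $d$. By the Harnack inequality such a curve has at most $d^2/2$ ovals. Otter's count of rooted trees \cite{Ot} therefore bounds $I_d$ by $C^{d^2/2+o(d^2)}$ with $C=2.955\dots$. Kharlamov and Orevkov \cite{KO} computed exactly what the Arnold inequalities \cite{Ar} add to this. With their earlier construction \cite{OK}, the result is
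\begin{equation}\label{old}
C_0^{d^2/2+o(d^2)}\le I_d\le C_1^{d^2/2+o(d^2)},\qquad C_0=1.071\dots,\quad C_1=2.919\dots
\end{equation}

Here we improve both sides of \eqref{old}. We show that for all large $d$
\begin{equation}\label{main}
1.3^{\,d^2/2}<I_d<2.887^{\,d^2/2}.
\end{equation}
The true rate of growth remains undetermined.

Since $C_1$ is the best constant that the Arnold inequalities can give, a new restriction is needed. By a \emph{forest} in a tree we mean a nonempty set $F$ of edges together with their ends. An edge of $F$ is \emph{terminal} if one of its ends has valence one in $F$. Let $F$ have $|F|$ edges, $N$ terminal edges and $\kappa$ components. Suppose that the tree has $\nu$ further edges which have no vertex in common with each other or with $F$. We prove that for the tree of a curve of degree $d$
\begin{equation}\label{new}
|F|+\min(\nu,2\kappa)\le d\sqrt{3N/2}.
\end{equation}
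The upper bound in \eqref{main} uses only \eqref{new} and the Harnack inequality.

For connected $F$, the bound on $|F|$ follows from the B\'ezout theorem and from the following fact: \emph{any $N$ real points lie on one connected component of a real curve of degree at most $\sqrt{6N}$}. The question of how many points can be joined in this way is discussed in \cite{DK}. In \cite[Section 1.4]{OK} the B\'ezout theorem was found to have no effect on the rate of growth, but only about $3m$ points were allowed there on a connected auxiliary curve of degree $m$.

We obtain the auxiliary curves from Ky Fan's form \cite{Fan} of the Borsuk--Ulam theorem. Applying that theorem to a space of polynomials is familiar from polynomial partitioning, which also yields connected sets of low crossing number \cite{KMS}; those sets are not algebraic curves. The other ingredients are Zariski's theorem on nodal curves \cite{Za} and the classical estimate of total curvature by the class (cf.\ \cite{Ri}). The lower bound uses Viro's patchworking \cite{Vi}, as does the one in \cite{OK}.

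Section 1 proves \eqref{new} (Theorem \ref{restr}). Section 2 bounds the number of trees satisfying it (Theorem \ref{upper}). Section 3, which is independent of the first two, contains the construction (Theorem \ref{lower}). The numerical values are collected in the Appendix.

\section{On curves joining given points}

In this section $m$ is a positive even number and $M=m(m+3)/2$. Thus a real form of degree $m$ has a sign at each point of $\RP^2$ where it does not vanish.

\subsection{Cacti}
Call a real nodal curve a \emph{cactus} if it is a degeneration of a nonsingular curve in which every node is a real crossing formed by two different ovals coming together, and if the graph with the ovals as vertices and the nodes as edges has no cycles. The limits of the ovals are called \emph{lobes}. For a lobe $O$, let $i(O)$ be the number of nodes at which $O$ meets a lobe lying inside it.

\begin{lemma}\label{pl}
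A cactus of degree $m$ with $r$ lobes satisfies $r+\sum_O i(O)\le m^2/2$.
\end{lemma}

\begin{proof}
Let $k$ be the number of nodes. At $k'=k-\sum i(O)$ of them the two lobes lie outside each other. Give $\RP^2$ the metric of curvature $1$ and apply the Gauss--Bonnet formula to the discs bounded by the lobes. At a node, the two lobes bound opposite sectors of the same angle $\alpha$. Their exterior angles cancel if one lobe is inside the other, and otherwise add up to $2(\pi-\alpha)<2\pi$. A generic point lies in at most $m/2$ discs, so the areas add up to at most $\pi m$. Hence the total absolute geodesic curvature of the curve is at least $2\pi(r-k')-\pi m$.

This curvature is the length of the real branches of the dual curve, whose degree is $m(m-1)-2k$. By Crofton's formula,
\[
2\pi(r-k')-\pi m\le\pi\bigl(m(m-1)-2k\bigr).\qedhere
\]
\end{proof}

\subsection{Degenerations of nodal curves}
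Write $\delta(Y)$ for the sum of the $\delta$-invariants of the singular points of a reduced curve $Y$. We use Zariski's theorem \cite{Za} in the following form: \emph{the reduced complex curves of degree $m$ with $\delta=k$ form a set of dimension at most $M-k$, and those which are not nodal form a set of dimension less than $M-k$}. If the irreducible components have degrees $m_i$ and geometric genera $g_i$, then $M-k=\sum(3m_i+g_i-1)$. The next lemma is the small part that we need of the description of codimension one degenerations (cf.\ \cite{DH}).

\begin{lemma}\label{deg}
{\rm(a)} The non-reduced limits of $k$-nodal curves of degree $m$ form a set of dimension at most $M-k-2$.

{\rm(b)} Let $Y'$ be a reduced real curve. Let $Y$ be a sufficiently close real curve whose singular points are $k$ real crossings. Then $\delta(Y')\ge k$. In the case of equality, a regular neighborhood of each component of $\R Y'$ contains at most one component of $\R Y$.
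\end{lemma}

\begin{proof}
(a) By stable reduction, the geometric genera $g'$ of the distinct components in the limit of an irreducible curve of genus $g_i$ add up to at most $g_i$. Their degrees $m'$ add up to at most $m_i$, and to less than $m_i$ if this limit is non-reduced. So $\sum(3m'+g'-1)\le 3m_i+g_i-1$, with a loss of at least $3$ in the non-reduced case. A component common to the limits of two irreducible components is counted twice, which gives a loss of at least $2$. It remains to apply Zariski's theorem to the support of the limit.

(b) Take a Milnor ball at a singular point of $Y'$ with $b$ branches and invariant $\delta_0$. Let $Y$ have $k_0$ nodes in this ball. The normalization of this piece of $Y$ has $b$ boundary circles, no closed components, and Euler characteristic $b-2\delta_0+2k_0$. Therefore $k_0\le\delta_0$, and if $k_0=\delta_0$ the piece consists of $b$ discs. Any two of them meet, since their boundaries are linked. They meet at real crossings, and the real part of a disc is at most one arc. So the real part of $Y$ in the ball is connected. Outside the balls, $\R Y$ follows the smooth arcs of $\R Y'$.
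\end{proof}

Call a finite set of \emph{marked points} \emph{generic} if, for all $k$ and $a$, the following holds for the curves of degree $m$ through any given $a$ of them:
\begin{itemize}
\item[(G1)] the reduced curves with $\delta=k$ form a set of dimension $\le M-k-a$;
\item[(G2)] those among them which are not nodal, or are singular at a marked point, form a set of dimension $<M-k-a$;
\item[(G3)] the non-reduced limits of $k$-nodal curves form a set of dimension $\le M-k-a-2$.
\end{itemize}
General points of the plane are generic. So are general points of an irreducible curve $X$ of degree $>m$. Indeed, a curve of degree $m$ meets $X$ in a finite set, so passing through $a$ general points of $X$ lowers the dimension of any given family by at least $a$. Also, in a family of reduced curves invariant under projective transformations, those with a singular point on $X$ form a subset of smaller dimension. Since ovals are Zariski dense in $X$, we may choose generic points on prescribed ovals.

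\subsection{A sequence of degenerations}
The following lemma is a form of Ky Fan's theorem \cite{Fan}.

\begin{lemma}\label{fan}
Give signs to the simplices of a centrally symmetric triangulation of $S^n$ so that antipodal simplices have opposite signs. Then there are simplices $\sigma_0,\dots,\sigma_n$ with alternating signs such that $\dim\sigma_j=n-j$ and $\sigma_{j+1}$ is a face of $\sigma_j$.
\end{lemma}

\begin{proof}
Label each simplex by its sign times the greatest number of terms in an alternating chain of faces starting from it. A simplex and its face never have opposite labels. If no chain had $n+1$ terms, the labels would define an odd map from the barycentric subdivision to the boundary of the $n$-dimensional cross-polytope. This contradicts the Borsuk--Ulam theorem.
\end{proof}

For any real curve $Y$, the components of $\R Y$ and the regions of its complement form a tree under adjacency, because two-sided circles separate $\RP^2$. Two points of $\R Y$ are \emph{separated} if they lie on different components. There is then a well defined sequence of components and regions \emph{on the way} from the first point to the second.

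Fix a generic set of real marked points. Let $N\le M$ of them, called \emph{principal}, be divided into groups. Call the others \emph{spare}, and order them. By a \emph{pair} we mean an ordered pair of points of one group. Fix an order on the pairs as well.

\begin{proposition}\label{flag}
Suppose that every real curve of degree $m$ through all the marked points has a separated pair. Then there are cacti $Y_0,\dots,Y_k$ and $Y$ of degree $m$, passing through the principal points and nonsingular at the marked points, with the following properties.
\begin{itemize}
\item[(a)] $Y_0$ is nonsingular. For $j<k$ the curve $Y_j$ has a separated pair. If $(p,p')$ is the first one, then $Y_{j+1}$ is obtained from $Y_j$ by forming a node between the component of $p$ and the next component on the way to $p'$.
\item[(b)] $Y$ is isotopic to $Y_k$ relative to the principal points. It contains exactly $\nu'$ spare points, where $k+N+\nu'=M$. If $Y$ has a separated pair, then $\nu'=0$.
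\end{itemize}
\end{proposition}

\begin{proof}
Let $S$ be the unit sphere in the space of real forms of degree $m$ vanishing at the principal points. Its dimension is $n=M-N$. Define $s\colon S\to\{\pm1\}$ as follows. If the curve $g=0$ has a separated pair, take the first one, $(p,p')$, and let $s(g)$ be the sign of $g$ in the first region on the way from $p$ to $p'$. Otherwise let $s(g)$ be the sign of $g$ at the first spare point where $g\ne0$. Such a point exists by hypothesis.

The function $s$ is odd, and it is semialgebraic by Hardt's triviality theorem \cite[Chapter 9]{BCR}. Lifting a semialgebraic triangulation of $S/\pm1$, we get a symmetric triangulation of $S$ such that $s$ is constant on each open simplex, and each of the sets in (G1)--(G3) meets $S$ in a union of open simplices. Take the simplices $\sigma_j$ of Lemma \ref{fan}. Choose $g_n,g_{n-1},\dots,g_0$ in their interiors, each sufficiently close to the one chosen before it.

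We show by induction that $g_j$ defines a cactus with $k_j$ nodes, which contains exactly $a_j$ marked points and is nonsingular at them, where $k_j+a_j=N+j$. For $j=0$ this follows from genericity. Assume it for $j$. Then $\dim\sigma_{j+1}=M-k_j-a_j-1$, so $g_{j+1}$ is reduced by (G3). It has $\delta\ge k_j$ and vanishes at $a_j$ or more marked points. By (G1) and (G2), if either of these numbers increases, then only one does, it increases by one, and the curve is nodal and nonsingular at the marked points.

Suppose that $g_j$ has no separated pair. Then neither has $g_{j+1}$, since separation is an open condition. As $s$ changes, $g_{j+1}$ vanishes at a new spare point. So it defines a cactus isotopic to the preceding one.

Suppose now that $(p,p')$ is the first separated pair of $g_j$. If the neighborhood of each component of $\{g_{j+1}=0\}$ contained at most one component of $\{g_j=0\}$, the two curves would have the same separated pairs and the same value of $s$. So $\delta$ increases, by Lemma \ref{deg}(b). The curve $g_{j+1}=0$ is therefore nodal, and its only new node joins two components adjacent to one region. Such a merger changes neither the first separated pair nor the first region on the way from $p$ to $p'$, unless the two components are the first two on this way.

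This completes the induction. It also shows that all the steps producing nodes precede those producing spare points. Take $Y_j=\{g_j=0\}$ for $j\le k=k_n$, and $Y=\{g_n=0\}$.
\end{proof}

We say that the node formed in (a) \emph{belongs} to $(p,p')$. Let $K_0,\dots,K_h$ be the components on the way from $p$ to $p'$ at the moment when this pair becomes the first separated one. The nodes which belong to it join $K_0$ to $K_1$, then $K_1$ to $K_2$, and so on, across pairwise different regions. The regions of every $Y_j$ correspond to those of $Y_0$, and a lobe has one of them on each side. Hence
\begin{equation}\label{sides}
\text{\it if two nodes on a lobe $O$ belong to one pair, one of them is counted in $i(O)$.}
\end{equation}

Let $\pi(O)$ be the number of marked points on a lobe $O$ of $Y$. Let $c$ be the number of components of $\R Y$ that contain marked points. They contain all the nodes, so they have $k+c$ lobes. Put
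\[
w=\sum\bigl(i(O)+\pi(O)-1\bigr),
\]
the sum being over these lobes. Lemma \ref{pl} gives $2(k+c)-(N+\nu')+w\le m^2/2$. Since $k=M-N-\nu'$, this reads
\begin{equation}\label{count}
m^2/2+3m\le 3(N+\nu')-2c-w.
\end{equation}

\begin{lemma}\label{sep}
If $6N\le m^2+6m$, then $Y$ has no separated pair.
\end{lemma}

\begin{proof}
Let $O$ be one of the $k+c$ lobes, with $\pi(O)=0$. Until its first node is formed, $O$ is a component without marked points. So the node formed next, if there is one, belongs to the same pair and also lies on $O$. By \eqref{sides}, $i(O)\ge1$, with at most one exceptional $O$. Thus $w\ge-1$. If $Y$ had a separated pair, we would have $\nu'=0$, and \eqref{count} would give $m^2/2+3m<3N$.
\end{proof}

Note that $6N\le m^2+6m$ implies $N\le M$. The least positive even $m$ with this property satisfies $m\le\sqrt{6N}$.

\begin{theorem}\label{join}
If $m$ is even and $6N\le m^2+6m$, then any $N$ points of $\RP^2$ lie on one connected component of a real, possibly singular, curve of degree $m$.
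\end{theorem}

\begin{proof}
For generic points, take one group and no spare points. By Lemma \ref{sep}, the hypothesis of Proposition \ref{flag} cannot hold. The general case follows by passing to the limit.
\end{proof}

\subsection{A restriction on the tree of a curve}

\begin{theorem}\label{restr}
Let $F$ be a forest with $N$ terminal edges and $\kappa$ components in the tree of a nonsingular curve $X$ of degree $d$. Let the tree contain $\nu$ further edges having no vertex in common with each other or with $F$. Then
\[
|F|+\min(\nu,2\kappa)\le d\sqrt{3N/2}.
\]
\end{theorem}

\begin{proof}
Let $m$ be the least positive even number with $6N\le m^2+6m$. It suffices to bound the left hand side by $md/2$. For $m\ge d$ this follows from the Harnack inequality, so let $m<d$.

Choose generic marked points: a principal one on each terminal oval of $F$, and a spare one on each of the $\nu$ further ovals. The groups are given by the components of $F$. A curve through the principal points without separated pairs meets every oval of $F$, since a non-terminal oval of $F$ separates two points of one group. Each oval that is met contributes at least $2$ to the intersection number with $X$. So if such a curve of degree $m$ contains all the spare points, then $|F|+\nu\le md/2$ and we are done.

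Otherwise take $Y$ from Proposition \ref{flag}. It has no separated pair, by Lemma \ref{sep}. Regard each spare point on $Y$ as a group by itself. We then have $\kappa+\nu'$ groups, which correspond to disjoint subtrees.

Let $K$ be a component of $\R Y$ carrying $l\ge1$ groups. Among the $l$ subtrees, leave aside one that is closest to the root. For each of the others, take the edge leading from it towards the root. These $l-1$ ovals are neither in $F$ nor among the $\nu$ further ones. They divide the plane into $l$ parts, each containing one of the $l$ groups. Move them by a small generic rotation, the same for all $K$, so that they are transversal to $Y$ and avoid the nodes. Call the resulting circles the \emph{cuts} of $K$. A cut meets $K$ in a positive even number of points. Call it \emph{simple} if this number is $2$; both points then lie on one lobe.

There are $\kappa+\nu'-c$ cuts in all, counted separately for each $K$. If $w'$ of them are simple, the B\'ezout theorem gives
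\begin{equation}\label{bez}
md/2\ge |F|+\nu'+2(\kappa+\nu'-c)-w'.
\end{equation}

We claim that $w\ge w'$. Let a lobe $O$ of $K$ meet $h$ simple cuts of $K$. They divide the plane into $h+1$ parts and do not meet $K\setminus O$. It is enough to find in each part $\Pi$ either a marked point on $O$ or a node counted in $i(O)$.

Suppose that $O$ has no marked point in $\Pi$. Since $\Pi$ contains a group lying on $K$, it contains a node on $O$. Let $u$ be the earliest such node, and let $(p,p')$ be the pair it belongs to. The node $u$ separates $p$ from $p'$ in $K$. So one of these points lies on the piece of $K\setminus O$ attached at $u$, and hence in $\Pi$. The other is in the same group, so it lies in $\Pi$ too. Neither is on $O$. The chain of lobes from $p$ to $p'$ therefore enters and leaves $O$ through two nodes in $\Pi$. One is $u$, and the other, $u'$, is later. The pair stays separated until $u'$ is formed, so $u'$ belongs to it as well. The claim now follows from \eqref{sides}.

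By \eqref{count} and the choice of $m$, we have $3\nu'-2c-w'\ge0$. Thus \eqref{bez} gives $md/2\ge|F|+2\kappa$.
\end{proof}

\section{On the upper bound}

\subsection{Choice of the forest}
For a rooted tree $\tau$, let $|\tau|$ be the number of vertices, $b_h$ the number of vertices of height $h$, and $b_{\ge4}=b_4+b_5+\cdots$. Call a vertex \emph{high} if its height is at least $3$. Going from the leaves to the root, call a high vertex \emph{loose} if it has at least two tight children, and \emph{tight} otherwise. In particular, the vertices of height $3$ are tight.

At each high vertex, \emph{select} the edges to all its loose children if it has a tight child, and to all but one of them if it has loose children but no tight one. Let $\rho$ be the number of selected edges. Put
\[
\varphi_1(\tau)=b_{\ge4}+\rho,\qquad \varphi_2(\tau)=b_{\ge4}+\tfrac12(b_1-b_3).
\]
Both numbers are non-negative.

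\begin{proposition}\label{phi}
The tree of a curve of degree $d$ satisfies $\min(\varphi_1,\varphi_2)\le\frac3{32}d^2+6$.
\end{proposition}

\begin{proof}
We may assume that the root is high. Take the subtree formed by the high vertices and by one path of length $3$ from each vertex of height $3$ to a leaf. It has $b_{\ge4}+4b_3-1$ edges. Each of the $b_1-b_3$ vertices of height $1$ outside this subtree is joined to a leaf. This gives $\nu=b_1-b_3$ further edges as in Theorem \ref{restr}.

Remove $l=\min(\rho,[\nu/2])$ selected edges from the subtree. Every high vertex keeps an edge to a child, and a vertex which loses the edge to its parent is loose, so it keeps two. The resulting forest has $l+1$ components and at most $b_3+1$ terminal edges. Hence
\[
b_{\ge4}+4b_3-1-l+2l\le d\sqrt{3(b_3+1)/2}\le 4(b_3+1)+\tfrac3{32}d^2.
\]
It remains to note that $\min(\varphi_1,\varphi_2)\le b_{\ge4}+l+\frac12$.
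\end{proof}

\subsection{Generating functions}

\begin{lemma}\label{gf}
The sums $\sum_\tau 0.39^{|\tau|}\,0.5315^{\varphi_1(\tau)}$ and $\sum_\tau 0.38^{|\tau|}\,0.64^{\varphi_2(\tau)}$, taken over all rooted trees, are finite.
\end{lemma}

\begin{proof}
Write the term of either sum as $\omega(\tau)=x^{|\tau|}\zeta^{\varphi(\tau)}$. It is a product with a factor $x_h$ for each vertex of height $h\le3$, a factor $x\zeta$ for each higher vertex, and a factor $z$ for each selected edge. In the first sum $x_h=x$ and $z=\zeta$. In the second, $x_0=x_2=x$, $x_1=x\zeta^{1/2}$, $x_3=x\zeta^{-1/2}$ and $z=1$. In both, $\omega(\tau)\le0.39^{|\tau|}$.

The total weight of the multisets of trees from a set $\mathcal T$ is $\prod_{\mathcal T}(1-\omega)^{-1}$. We first compare this product with $\exp\sum_{\mathcal T}\omega$. Let $Q_h$ be the sum of $0.39^{2|\tau|}$ over the trees of height $h$. Bounding the number of rooted trees by that of plane rooted trees, we get
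\[
\textstyle\sum_h Q_h\le\frac12\bigl(1-\sqrt{1-4\cdot0.39^2}\bigr)<0.1872.
\]
A tree of height $h+1$ is obtained by attaching one of height $h$ to the root of some tree. So $Q_h\le0.1521\cdot0.1872^h$. A tree of height $\ge2$ has $\omega<0.06$, and then $-\log(1-\omega)\le\omega+0.53\,\omega^2$. Thus the logarithm of the product exceeds the sum by at most $0.0029$ if all the trees have height $2$, and by at most $\varepsilon=0.0007$ if all have height $\ge3$.

Let $P_h$ be the product over the trees of height $\le h$, and let $U$ be the total weight of the trees of height $3$. Then
\begin{gather*}
P_0=(1-x_0)^{-1},\qquad P_1=P_0\prod_{n\ge1}(1-x_1x_0^n)^{-1},\\
P_2\le P_1\exp\bigl(x_2(P_1-P_0)+0.0029\bigr),\qquad U=x_3(P_2-P_1).
\end{gather*}
Put $y=x\zeta P_2$. Suppose that, among the trees of height at most $h$, where $h\ge3$, those with a loose root have total weight at most $A$ and those with a tight root at most $B$. Put $E=e^{zA+\varepsilon}$. Distinguishing the cases where the root has no, one, or more tight children, we find that for height at most $h+1$ the two weights are at most
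\begin{equation}\label{AB}
A'=yE\,(e^{B+\varepsilon}-1-B),\qquad B'=U+y\Bigl(\frac{E-1}z+BE\Bigr).
\end{equation}
For each of the two sums, the Appendix gives $A>0$ and $B>U$ with $A'\le A$ and $B'\le B$. The lemma follows by induction on $h$.
\end{proof}

\begin{theorem}\label{upper}
$I_d=O\bigl(C_2^{d^2/2}\bigr)$, where $C_2=0.39^{-1}\,0.5315^{-3/16}=2.8867\dots$.
\end{theorem}

\begin{proof}
The tree of a curve of degree $d$ has at most $d^2/2+1$ vertices. By Proposition \ref{phi}, its term in one of the sums of Lemma \ref{gf} is at least a positive constant times $(x\zeta^{3/16})^{d^2/2}$. The two values of $(x\zeta^{3/16})^{-1}$ are $C_2$ and $2.861\dots$.
\end{proof}

\section{On the lower bound}

\subsection{Curves associated with walks}
Consider words of length $\ell$ in the letters $+$ and $-$. A \emph{flip} changes the first letter and costs $1$. A \emph{swap} exchanges two adjacent different letters and costs $2$. A \emph{program} is a sequence of such moves which begins and ends at the word $-\cdots-$. Its \emph{profile} records the number of flips and the number of swaps at each place.

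The number $H$ of pluses performs a walk in $[0,\ell]$, with one step for each flip. For $1\le i\le\ell$, an \emph{upper vertex of level $i$} is a maximal time interval where $H\ge i$. A \emph{lower vertex of level $i$} is a maximal interval between two flips where $H<i$. Under inclusion, the vertices of each kind form a union of rooted trees. A program \emph{produces} a pair of trees if the first is one of its upper trees and the second is one of its lower trees, possibly after removal of some leaves.

\begin{lemma}\label{patch}
Suppose that programs with the same profile and with cost $n$ produce $R\ge d^4$ different pairs, where $\ell+n=o(d)$. Then
\[
\log I_d\ge(1+o(1))\,\frac{d^2}{2n}\log\frac R{d^4}.
\]
\end{lemma}

\begin{proof}
We use the Viro polynomial $\sum_{j=0}^d t^{j^2}a_j(x)y^j$, where $t>0$ is small, $\deg a_j\le d-j$, and no two of the $a_j$ have a common root. Let $x$ range over a fixed bounded interval. Away from the roots of the $a_j$, the curve has one strand $y\approx-t^{-2j-1}a_j/a_{j+1}$ for each gap $(j,j+1)$. Near a root of $a_j$, the strands of the two adjacent gaps are governed, after rescaling $y$, by the trinomial $ta_{j-1}+a_jy+ta_{j+1}y^2$. There are two cases.
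\begin{itemize}
\item The two strands have opposite signs and the root is simple. Then each strand stays in its half-plane and passes to the other gap.
\item The two strands have the same sign. Then they join and disappear, and a new pair is born. It lies in the opposite half-plane if the root has odd multiplicity, and in the same half-plane otherwise.
\end{itemize}

To run a program at the row $j$, start with all the coefficients positive. Let the $i$-th letter be the common sign of the strands in the gaps $(j+i-1,j+i)$ and $(j-i,j-i+1)$. As $x$ increases, represent a flip by a root of $a_j$. Represent a swap of the letters $i$ and $i+1$ by a root of $a_{j+i}$ and a root of $a_{j-i}$. At the end all the coefficients are positive again.

In each half-plane the two strands which join are the innermost ones, and they were born together. So the upper and the lower vertices become ovals in $y>0$ and $y<0$, nested as the intervals are. A leaf is the interval between two consecutive flips. In all the programs used below no swap occurs between these two flips, and we restrict the lemma to such programs. The leaf is then removed by making the two roots of $a_j$ coincide.

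For each $j$ with $\ell\le j\le d-\ell$, run $[(d-j-\ell)/n]$ programs at the row $j$, using disjoint intervals of the $x$-axis throughout. The profiles are equal, so each $a_i$ receives at most $d-i$ roots. The total number of programs is $G=(1+o(1))d^2/(2n)$. A small perturbation makes the whole curve nonsingular without changing the constructed ovals or their interiors. We can prescribe any of the $R^G$ sequences of pairs. The sequence is recovered from the isotopy type by pointing out $2G$ ovals, which can be done in at most $d^{4G}$ ways.
\end{proof}

\subsection{Growing two trees}
If the first $j$ letters of a word are equal, a \emph{passage} of length $j$ changes all of them: for $i=j,j-1,\dots,1$, flip the first letter and move it to the place $i$. This costs $j^2$. A \emph{zigzag} of length $j$ consists of two successive passages. It restores the word and costs $2j^2$.

We start from two zigzags of length $\ell$, that is, from the walk $0\to\ell\to0\to\ell\to0$. Its first upper tree and its lower tree are \emph{our trees}. At the stages $j=\ell-2,\ell-3,\dots,1$ we insert zigzags of length $j$. Each is inserted just before a flip which begins at least $j$ consecutive steps in one direction. These insertions preserve the following properties:
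\begin{itemize}
\item if a flip begins $i\le j$ consecutive steps in one direction, then just before it the first $i$ letters are equal (so the insertions are possible);
\item no swap occurs between the two flips at a turn of the walk;
\item every maximal monotone run of the walk has length at least $j$.
\end{itemize}
In particular, all the runs have length greater than $j$ before the stage $j$.

Suppose that the zigzag is inserted before a step from $a-1$ up to $a$. It creates $j$ nested upper vertices. It also splits the current intervals where $H<i$, for $i=a,\dots,a+j-1$. The earlier parts retain the old contents, and the later parts are $j$ nested lower vertices. So the effect is to attach a \emph{branch}, by which we mean a path with $j$ vertices, to the current upper vertex of level $a-1$, and another to the current lower vertex of level $a+j$. If such a vertex does not exist, the branch forms a separate tree. A descending step is symmetric.

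Before the stage $j$, call a vertex \emph{tall} if its height is greater than $j$. Fix $a$ with $2\le a\le\ell-j$. The tall upper vertices of level $a-1$ are those in which $H$ reaches $a+j$. The tall lower vertices of level $a+j$ are those in which it reaches $a-2$. They alternate in time, and all but the last belong to our trees. The latter vertices form a \emph{chain} $v_1,\dots,v_{2k}$. Thus the tall vertices of our trees are divided into $\ell-j-1$ chains.

Consecutive vertices $v_i,v_{i+1}$ share a crossing of the walk between $a-2$ and $a+j$. This crossing is monotone, because all the runs are longer than $j$. A zigzag inserted before its second step attaches a branch to both $v_i$ and $v_{i+1}$. Let $e_i$ be the number of zigzags inserted there, and put $e_0=e_{2k}=0$.

\emph{At a stage $j\ge3$} we choose each $e_i\in\{0,1\}$ freely.

\emph{At the stages $j=2,1$} we may also \emph{discard} a new branch. This means that nothing will be attached to it, and that its leaf will be removed at the end. On each chain we choose integers $m_1,\dots,m_{2k-1}\ge0$ and put $e_i=\max(0,m_i-e_{i-1})$. The vertex $v_i$ keeps $m_i$ of its $e_{i-1}+e_i$ new branches and discards the rest; $v_{2k}$ keeps all of them.

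At these two stages we also attach any number of \emph{extra} branches to each non-discarded vertex of height exactly $j$ in our trees. This is possible because the walk makes $j$ more steps in the same direction after entering such a vertex. The second branch of each of these zigzags is discarded.

At the stage $2$ we bound the $e_i$ and the numbers of extra branches by $2$. At the stage $1$ we bound them by a large constant $L$, and we take the numbers of extra leaves in non-increasing order along the kept children of height $1$ of each vertex.

Call all these choices together a \emph{history}. Put $\operatorname{sym}=\prod(e_{i-1}+e_i)!$, the product being over the vertices of all the chains of the stages $j\ge3$.

\begin{lemma}\label{decode}
The number $\operatorname{sym}$ depends only on the resulting pair of trees, and at most $\operatorname{sym}$ histories give this pair.
\end{lemma}

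\begin{proof}
The heights of the existing non-discarded vertices never change. For $j\ge3$, the children of height $j-1$ of a tall vertex are exactly those attached at the stage $j$, and a vertex of height $j$ has one such child. So $\operatorname{sym}$ is the number of ways to order, at each vertex, the children of each given height $\ge2$.

Suppose that these children are given in their order in time. Then the stages $j\ge3$ are recovered one after another, since the sums $e_{i-1}+e_i$ determine the $e_i$. The children of height $1$ and their leaves then determine the stage $2$ and the extra leaves. A branch discarded at the stage $2$ has become a leaf, at a place which is now known. The remaining leaves determine the rest of the stage $1$.
\end{proof}

\subsection{Rate of growth}

\begin{theorem}\label{lower}
$I_d\ge C_3^{d^2/2+o(d^2)}$, where $C_3=0.59^{-1/2}=1.3018\dots$.
\end{theorem}

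\begin{proof}
Put $q=0.59$. Give a zigzag of length $j$ the weight $q^{j^2}$, and a history of cost $n$ the weight $q^{n/2}/\operatorname{sym}$. We estimate the total weight $Z$ of the histories, beginning with the last stage. Before the stage $j$, let our trees have $n_j$ tall vertices and $t_j$ vertices of height $j$.

\emph{Stage $1$.} The sum along a chain is computed by the transfer matrix with $T_{e0}=e+1$ and $T_{ee'}=q^{e'}$ for $e'>0$, where $0\le e,e'\le L$. It has the eigenvector $(1+e/\Lambda)_e$ with the positive eigenvalue $\Lambda$ given by $\Lambda=\sum_{e=0}^L q^e(1+e/\Lambda)$. As $L\to\infty$,
\[
\Lambda\to\frac{1+\sqrt{1+4q}}{2(1-q)}=3.454\dots
\]
The extra leaves of $m$ siblings of height $1$ contribute a factor $p_m$, which tends to $\prod_{i=1}^m(1-q^i)^{-1}$. Fix $L$ so large that
\[
\Lambda>3.45,\quad p_1>2.43,\quad p_2>3.74,\quad p_3>4.70,\quad p_4>5.35.
\]

\emph{Stage $2$.} We include the factors $p_m$ here. A vertex of height $2$ contributes $p_1+q^4p_2+q^8p_3>2.95$. The transfer matrix along a chain is
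\begin{equation}\label{T2}
T_{e0}=p_0+\dots+p_e,\qquad T_{ee'}=q^{4e'}p_{e+e'}\quad(e'>0),\qquad 0\le e,e'\le2.
\end{equation}
Its greatest eigenvalue is at least $1.95$ (see the Appendix). At these two stages the ends of a chain cost only a bounded factor. So together they contribute at least
\[
e^{-O(\ell)}\alpha_2^{n_2}\beta_2^{t_2},\qquad \alpha_2=3.45\cdot1.95,\quad\beta_2=3.45\cdot2.95.
\]

\emph{Stages $j\ge3$.} Let $\lambda(W)$ be the greatest eigenvalue of
\[
T(W)=\begin{pmatrix}1&\sqrt W\\ \sqrt W&W/2\end{pmatrix}.
\]
It increases with $W$, and $\max(1,W/2)\le\lambda\le1+W$. If each zigzag has the weight $W$, the sum along a chain of $2k$ vertices, with the factorials included, is $(T(W)^{2k})_{00}$. This is at least $\lambda^{2k-1}$, since the squared first coordinate of the unit eigenvector is $W/(W+(\lambda-1)^2)\ge1/\lambda$. Define
\[
W_j=q^{j^2}\beta_{j-1}^2,\qquad\lambda_j=\lambda(W_j),\qquad
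\alpha_j=\alpha_{j-1}\lambda_j,\qquad\beta_j=\alpha_{j-1}\beta_{j-1}.
\]
We have $n_{j-1}=n_j+t_j$, and $t_{j-1}-t_j$ is twice the number of zigzags of the stage $j$. By induction, the stages $j,\dots,1$ contribute at least
\[
e^{-O(\ell)}\,\alpha_j^{n_j}\beta_j^{t_j}\prod_{i=3}^j\lambda_i^{-(\ell-i-1)}.
\]
For $j=\ell-2$ we have $n_j=t_j=2$ and $\alpha_j\beta_j\ge\prod_{i=3}^j\lambda_i^{\ell-i-1}$. Taking the initial program into account, we obtain
\begin{equation}\label{Z}
Z\ge e^{-O(\ell^2)}\lambda_{\ell-2}.
\end{equation}

The ratios $R_j=W_{j+1}/W_j=q^{2j+1}\alpha_{j-1}^2$ satisfy $R_{j+1}=R_j(q\lambda_j)^2$. Now $W_3>0.89$, so that $\lambda_3>1.7$ and $q\lambda_3>1$; also $R_3>1.1$. Hence $R_j$ and $W_j$ increase, and $W_j\to\infty$. Since $\lambda_j\ge W_j/2$, we get $W_{j+2}\ge W_j^2$ for large $j$. So $\log W_j$ grows at least exponentially in $j$, and by \eqref{Z} so does $\log Z$ in $\ell$.

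Each stage multiplies the number of steps by $O(\ell)$. Thus all the costs are $\exp O(\ell\log\ell)$, and there are $\exp O(\ell^2\log\ell)$ profiles. Take $\ell=[\sqrt{\log d}\,]$. Then the costs are $o(d)$, and for large $d$ the histories of some profile have total weight at least $d^4$. If $n$ is their cost, they produce at least $d^4q^{-n/2}$ different pairs, by Lemma \ref{decode}. It remains to apply Lemma \ref{patch}.
\end{proof}

Theorems \ref{upper} and \ref{lower} give \eqref{main}.

\section*{Appendix. Numerical values}

The following table completes the proof of Lemma \ref{gf}. The entries for $P_2$, $U$ and $y$ are upper bounds. Those for $A'$ and $B'$ are upper bounds obtained by substituting them into \eqref{AB}.
\[
\begin{array}{c|cccccccc}
&P_1&P_2&U&y&A&A'&B&B'\\ \hline
\varphi_1&2.13546\ldots&2.5989&0.1808&0.5388&0.1396&0.13951&0.62&0.6197\\
\varphi_2&1.9596\ldots&2.243&0.135&0.546&0.07&0.064&0.43&0.428
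\end{array}
\]

The matrix \eqref{T2} is entrywise at least the matrix below, and
\[
\begin{pmatrix}1&0.294&0.054\\3.43&0.452&0.069\\7.17&0.569&0.078\end{pmatrix}
\begin{pmatrix}1\\2.45\\4.55\end{pmatrix}
\ge1.95\begin{pmatrix}1\\2.45\\4.55\end{pmatrix}.
\]

\end{document}
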